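\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\loc}{\operatorname{local}}
\newcommand{\full}{\operatorname{full}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The scalar $T1$ theorem for doubling measures]{For doubling measures and $p\neq 2$, the scalar $T1$ theorem for the vector Riesz transform holds exactly in dimension one}
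\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in(1,\infty)\setminus\{2\}$. Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero showed that the scalar two-weight $T1$ theorem fails for a single Riesz transform and doubling measures in the plane. We decide the question for the \emph{vector} Riesz transform in every dimension. When $n\geq2$ the theorem fails, even for doubling constants close to that of Lebesgue measure, and even if the \emph{quadratic} Muckenhoupt conditions are added to the hypotheses. When $n=1$ it holds: for doubling measures, the $L^p$ norm of the Hilbert transform is comparable to the sum of its two scalar testing constants.

We also extend the quadratic $T1$ theorem for doubling measures from the vector Riesz transform to all smooth Calder\'on-Zygmund operators, with only one of the two testing conditions quadratic.
\end{abstract}
\maketitle
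\tableofcontents

\section{Introduction}

Nazarov, Treil and Volberg conjectured that the two-weight $L^2$ inequality for the Hilbert transform $H$ is equivalent to a Muckenhoupt condition together with testing on intervals, and this was confirmed in \cite{LaSaShUr,Lac,Hyt}. We study the $L^p$ problem for doubling measures $\sigma,\omega$ on $\R^n$. For a Calder\'on-Zygmund operator $T$, write $T_\sigma f\equiv T(f\sigma)$, let $\fN_{T,p}(\sigma,\omega)$ be the norm of $T_\sigma:L^p(\sigma)\to L^p(\omega)$, and with $E_I\mu\equiv|I|_\mu/|I|$ put
\[
A_p(\sigma,\omega)\equiv\sup_I(E_I\sigma)^{\frac1{p'}}(E_I\omega)^{\frac1p},\qquad
\fT^{\loc}_{T,p}(\sigma,\omega)\equiv\sup_I|I|_\sigma^{-\frac1p}\|\one_IT_\sigma\one_I\|_{L^p(\omega)},
\]
where $I$ runs over cubes. We say that the \emph{scalar $T1$ theorem} holds for $T$ if
\begin{equation}\label{eq:T1}
\fN_{T,p}(\sigma,\omega)\lesssim\fT^{\loc}_{T,p}(\sigma,\omega)+\fT^{\loc}_{T^*,p'}(\omega,\sigma)+A_p(\sigma,\omega)
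\end{equation}
for all doubling pairs, with a constant that depends on the measures only through their doubling constants.

For $p\neq2$, scalar conditions do not suffice for $H$ and general measures \cite{AlLuSaUr2}. The main theorem of \cite{AlLuSaUr} is that \eqref{eq:T1} fails for the Riesz transform $R_2$ and doubling weights in the plane. Those weights depend on $x_1$ alone, which is what keeps the testing constants of $R_2$ small. The argument does not bound the testing constants of $R_1$, and it has no analogue on the line. It therefore leaves \eqref{eq:T1} undecided for $H$ and for the vector Riesz transform $\bR=(R_1,\dots,R_n)$.

The known positive results use the quadratic conditions of Hyt\"onen and Vuorinen \cite{HyVu}. Let $A_p^{\ell^2,\loc}(\sigma,\omega)$ and $\fT^{\ell^2,\loc}_{T,p}(\sigma,\omega)$ be the best constants in
\[
\Big\|\Big(\sum_Ja_J^2\,b_J^2\,\one_J\Big)^{\frac12}\Big\|_{L^p(\omega)}\leq C\Big\|\Big(\sum_Ja_J^2\one_J\Big)^{\frac12}\Big\|_{L^p(\sigma)},
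\]
over all sequences of cubes $J$ and numbers $a_J$, with $b_J=E_J\sigma$ and $b_J=T_\sigma\one_J$ respectively. By \cite{SaWi} and \cite[Theorem 1]{AlLuSaUr}, these conditions and their duals characterize the boundedness of $\bR$ for doubling measures. For general smooth kernels, statements of this type were announced in early versions of \cite{AlSaUr,SaWi} and later restricted. Even when $p=2$, the theorem of \cite{AlSaUr} requires testing on arbitrary subsets of cubes. Our first theorem covers all smooth kernels and needs only one quadratic testing condition.

\begin{theorem}\label{thm:general}
Let $\sigma,\omega$ be doubling measures on $\R^n$, let $T$ be a smooth Calder\'on-Zygmund operator, and let $2\leq p<\infty$. Then
\[
\fN_{T,p}(\sigma,\omega)\lesssim\fT^{\ell^2,\loc}_{T,p}(\sigma,\omega)+\fT^{\loc}_{T^*,p'}(\omega,\sigma)+A_p^{\ell^2,\loc}(\sigma,\omega).
\]
In particular, \eqref{eq:T1} holds for every such $T$ when $p=2$.
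\end{theorem}

The range $p<2$ follows by duality. For Stein elliptic $T$ the reverse inequality also holds \cite[Section 7]{AlLuSaUr}. For the Hilbert transform, no quadratic condition is needed at all.\footnote{The introduction of \cite{SaWi} attributes to \cite{AlLuSaUr} a doubling counterexample for $H$ as well. The example in \cite{AlLuSaUr} is the planar one described above, and Theorem \ref{thm:hilbert} shows that there is none for $H$.}

\begin{theorem}\label{thm:hilbert}
Let $\sigma,\omega$ be doubling measures on $\R$ and let $1<p<\infty$. Then
\[
\fN_{H,p}(\sigma,\omega)\approx\fT^{\loc}_{H,p}(\sigma,\omega)+\fT^{\loc}_{H,p'}(\omega,\sigma).
\]
\end{theorem}

Our main theorem shows that higher dimensions behave in the opposite way. Let $\fT^{\full}_{T,p}$ be defined like $\fT^{\loc}_{T,p}$ but without the outer factor $\one_I$. Let $\mathcal A_p$ be the two-tailed characteristic, obtained from $A_p$ on replacing $E_I\omega$ by $|I|^{p-1}\int[\ell(I)+\dist(x,I)]^{-np}d\omega$, and $E_I\sigma$ by the same expression with $\sigma$ and $p'$.

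\begin{theorem}\label{thm:main}
Let $n\geq2$ and $p\in(1,\infty)\setminus\{2\}$. For every $\Gamma>1$ and $\tau>0$ there are smooth positive weights $\sigma,\omega$ on $\R^n$, with doubling constants at most $2^n+\tau$, such that
\[
\fT^{\full}_{\bR,p}(\sigma,\omega)+\fT^{\full}_{\bR,p'}(\omega,\sigma)+\mathcal A_p(\sigma,\omega)+A_p^{\ell^2,\loc}(\sigma,\omega)+A_{p'}^{\ell^2,\loc}(\omega,\sigma)\leq C_{n,p},
\]
while $\fN_{R_i,p}(\sigma,\omega)>\Gamma$ for every $i=1,\dots,n$.
\end{theorem}

\begin{corollary}
For $p\neq2$, the scalar $T1$ theorem holds for the vector Riesz transform on $\R^n$ if and only if $n=1$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} strengthens the main theorem of \cite{AlLuSaUr} in two ways. All the Riesz transforms are tested at once. Moreover the quadratic Muckenhoupt characteristics, whose size is the source of the large norm in \cite{AlLuSaUr}, stay bounded. Hence the remaining quadratic testing condition in Theorem \ref{thm:general} cannot be made scalar. The Poisson averages of our weights are comparable to their ordinary averages, so quadratic testing is needed for more than the energy reversal step singled out in the introduction of \cite{AlLuSaUr}.
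\end{remark}

The dimension enters through the function $\Phi(v,X)=v/(v^2+|X|^2)$, evaluated at $(\omega,\bR\omega)$. On the line it is the real part of $1/(\omega+iH\omega)$, and it has the mean value property. In higher dimensions a small oscillation in three directions increases its mean. The idea of iterating such a defect comes from Wolff's work on harmonic gradients \cite{Wo}. The paper is organized as follows.
\begin{itemize}
\item In Section \ref{sec:general} we prove Theorem \ref{thm:general}. We use weighted Alpert projections \cite{RaSaWi}, as do \cite{AlSaUr,SaWi}, but we telescope them as in \cite{BeCoRo}, so that no stopping form appears.
\item In Section \ref{sec:hilbert} we derive Theorem \ref{thm:hilbert} from this argument and Poltoratski's maximal theorem for the normalized Cauchy transform \cite{Po}.
\item In Section \ref{sec:model} we build a martingale model with small steps, in the spirit of \cite{KaTr}. Each gain in $\Phi$ pays for an extra oscillation of $\sigma$, and these oscillations accumulate in the operator norm.
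\item In Section \ref{sec:remodel} we turn the model into weights, by Bourgain's lacunary substitution \cite{Bo} and a smooth form of Nazarov's transition intervals \cite{NaVo}.
\item In Section \ref{sec:testing} we verify the testing and Muckenhoupt conditions.
\end{itemize}

\section{Preliminaries}

\subsection{Notation and implicit constants}
Cubes are half open and parallel to the axes, and $c_I$ is the center of $I$. The dyadic grid is $\D=\bigcup_j\D_j$, where cubes of $\D_j$ have sidelength $2^{-j}$. We write $\D(I)=\bigcup_{m\ge0}\D_m(I)$ for the dyadic subcubes of $I$, $E^\mu_If$ for the $\mu$-average of $f$, and $M_\mu$ for the uncentered maximal operator. For doubling measures $A_p^{\ell^2,\loc}(\sigma,\omega)\approx A_{p'}^{\ell^2,\loc}(\omega,\sigma)$ \cite[Section 2.2]{AlLuSaUr}. So by duality we may, and do, assume $p\geq2$. Put $s\equiv p'$ and $q\equiv(p/2)'$. When $p>2$,
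\[
1<s<2,\qquad q=\frac s{2-s},\qquad 1-\frac1q=\frac2p,\qquad1+\frac1q=\frac2s.
\]
Through Section \ref{sec:hilbert}, implicit constants depend on $n$, $p$, the doubling constants and the kernel bounds. Afterwards they depend only on $n$ and $p$.

\subsection{Calder\'on-Zygmund operators and truncations}
A smooth Calder\'on-Zygmund operator is given by a real kernel with $|\nabla_x^jK|+|\nabla_y^jK|\leq C_j|x-y|^{-n-j}$ for all $j\geq0$. Fix a smooth nonincreasing function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The truncation $T^{\epsilon,r}$ has kernel
\[
K(x,y)\big[\zeta(|x-y|/r)-\zeta(|x-y|/\epsilon)\big].
\]
All norms and testing constants are suprema over $0<\epsilon<r<\infty$. Those of $\bR$ are the sums of those of its components.

\subsection{Square functions for doubling measures}
Let $\mu$ be doubling and $1<r<\infty$. For a sequence indexed by $\D$ put
\[
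\|a\|_{\mu,r}\equiv\Big\|\Big(\sum_{I\in\D}a_I^2\one_I\Big)^{\frac12}\Big\|_{L^r(\mu)}.
\]
The Fefferman-Stein inequality says that $M_\mu$ is bounded on $L^r(\mu;\ell^2)$ \cite{GrLiYa}. It allows us to replace each $I$ here by a nearby cube of comparable size. We use two other standard facts; see \cite[Lemmas 6 and 8]{SaSh}. First, $\sup_I|P|\lesssim E_I^\mu|P|$ for polynomials of bounded degree. Second, the points of $I$ within $t\ell(I)$ of $\partial I$ have measure $\lesssim t^{c}|I|_\mu$ for some $c>0$.

Let $\mathcal H_{i,m}$ be the set of points within $\ell^\infty$-distance $3\cdot2^{-i-m}$ of the boundary of a cube of $\D_i$. There is $\gamma>0$ such that, if each $h_i$ is constant on the cubes of $\D_i$, then
\begin{equation}\label{eq:halo}
\Big\|\Big(\sum_ih_i^2\one_{\mathcal H_{i,m}}\Big)^{\frac12}\Big\|_{L^r(\mu)}\lesssim2^{-\gamma m}\Big\|\Big(\sum_ih_i^2\Big)^{\frac12}\Big\|_{L^r(\mu)},\qquad m\geq-1.
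\end{equation}
Indeed, let $\E_i^\mu$ be the conditional expectation on $\D_i$. The map $(h_i)\mapsto(\one_{\mathcal H_{i,m}}\E_i^\mu h_i)$ is bounded on every $L^r(\mu;\ell^2)$, it has norm $\lesssim2^{-cm/2}$ when $r=2$, and we interpolate.

Fix an integer $\kappa\geq1$. For $I\in\D_j$, let $\mathcal P_I$ consist of the functions that are supported in $3I$, are bounded by $1$, and agree with a polynomial of degree less than $\kappa$ on each cube of $\D_{j+1}$. Set
\[
[f]^\mu_I\equiv\sup\Big\{\frac1{|I|_\mu}\Big|\int f\psi\,d\mu\Big|:\psi\in\mathcal P_I,\ \int\psi\,d\mu=0\Big\}.
\]

\begin{lemma}\label{lem:square}
We have $\|[f]^\mu\|_{\mu,r}\lesssim\|f\|_{L^r(\mu)}$.
\end{lemma}
\begin{proof}
Write $f=\sum_id_i$ with $d_i=\E^\mu_if-\E^\mu_{i-1}f$, and let $I\in\D_j$. If $i\geq j+2$, then $d_i$ has mean zero on cubes where $\psi$ oscillates by $O(2^{j-i})$, so $[d_i]_I^\mu\lesssim2^{j-i}\inf_IM_\mu d_i$. If $i\leq j+1$, then either $d_i$ is constant on $3I$ or $3I\subset\mathcal H_{i,j-i}$. Hence $[d_i]^\mu_I\lesssim\inf_IM_\mu(d_i\one_{\mathcal H_{i,j-i}})$. For each fixed value of $j-i$, apply the Fefferman-Stein inequality, \eqref{eq:halo} and Burkholder's inequality $\|(\sum d_i^2)^{1/2}\|_{L^r(\mu)}\lesssim\|f\|_{L^r(\mu)}$. The resulting bounds decay geometrically in $|j-i|$.
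\end{proof}

\subsection{Principal cubes}
Let a finite family of dyadic cubes and $f\in L^r(\mu)$ be given. The principal cubes are the maximal cubes of the family and, recursively, the maximal members $J$ inside a principal cube $F$ with $E^\mu_J|f|>2f_F$, where $f_F\equiv E^\mu_F|f|$. Let $F(J)$ be the smallest principal cube containing $J$. As is well known,
\begin{equation}\label{eq:principal}
E^\mu_J|f|\leq2f_{F(J)},\qquad\sum_Ff_F\one_F\leq2M_\mu f,\qquad\sum_Ff_F^r|F|_\mu\lesssim\|f\|^r_{L^r(\mu)}.
\end{equation}

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

For a truncation of $T$ and a cube $I$, put $\sT_I\equiv(E_I^\omega|T_\sigma\one_I|^2)^{1/2}$. Let $\mathfrak Q$ be the best constant, over all truncations, in
\begin{equation}\label{eq:Q}
\big\|\{(\sT_I+\sT_{3I}+E_I\sigma)\,a_I\}_{I\in\D}\big\|_{\omega,p}\leq\mathfrak Q\,\|a\|_{\sigma,p}.
\end{equation}

\begin{proposition}\label{prop:core}
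We have $\fN_{T,p}(\sigma,\omega)\lesssim\fT^{\loc}_{T,p}(\sigma,\omega)+\fT^{\loc}_{T^*,s}(\omega,\sigma)+\mathfrak Q$.
\end{proposition}

This implies Theorem \ref{thm:general}. Indeed, for $0\leq h\in L^q(\omega)$,
\[
\int\sum_Ia_I^2\sT_I^2\one_I\,h\,d\omega\leq\int\sum_Ia_I^2|T_\sigma\one_I|^2\one_I\,M_\omega h\,d\omega,
\]
and likewise with $3I$ in place of $I$. So $\mathfrak Q\lesssim\fT^{\ell^2,\loc}_{T,p}+A_p^{\ell^2,\loc}$ by duality.

To prove the proposition, normalize its right side to be $1$ and fix a truncation, still denoted by $T$ with kernel $K$. A single cube in \eqref{eq:Q} and doubling give $A_p\lesssim1$. Put $\mu_I\equiv|I|_\sigma|I|_\omega/|I|$. By \eqref{eq:Q} and the Cauchy-Schwarz and H\"older inequalities, for $a,b\geq0$,
\begin{equation}\label{eq:bilinear}
\sum_{I\in\D}\Big(\mu_I+\int_I|T_\sigma\one_I|\,d\omega\Big)a_Ib_I\lesssim\|a\|_{\sigma,p}\|b\|_{\omega,s}.
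\end{equation}

\subsection{Interactions at one scale}

\begin{lemma}\label{lem:near}
Let $\Lambda_I\equiv\sup\{|\langle T_\sigma\phi,\psi\rangle_\omega|:\phi,\psi\in\mathcal P_I\}$. Then $\sum_I\Lambda_Ia_Ib_I\lesssim\|a\|_{\sigma,p}\|b\|_{\omega,s}$.
\end{lemma}
\begin{proof}
Let $I\in\D_{i-1}$, and let $J\in\D_i$ lie in $3I$. For $x\in J$,
\[
T_\sigma\phi(x)=\phi(x)T_\sigma\one_J(x)+\int_JK(x,y)(\phi(y)-\phi(x))\,d\sigma(y)+\int_{3I\setminus J}K(x,y)\phi(y)\,d\sigma(y).
\]
Split the integrals into the shells $|x-y|_\infty\approx2^{-m}\ell(J)$, and let $L\in\D_m(J)$ contain $x$. By doubling, the $m$th shell contributes $O(2^{-m}E_L\sigma)$ to the first integral. It contributes $O(E_L\sigma)$ to the second, and does so only if $L\subset\mathcal H_{i,m}$. Therefore
\[
|\langle T_\sigma\phi,\one_J\psi\rangle_\omega|\lesssim\int_J|T_\sigma\one_J|\,d\omega+\sum_{m\geq0}\sum_{L\in\D_m(J)}\big(2^{-m}+\one_{\{L\subset\mathcal H_{i,m}\}}\big)\mu_L.
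\]
Move the coefficients $a_I,b_I$ to the cubes $J$ by the Fefferman-Stein inequality. For fixed $m$, apply \eqref{eq:bilinear} to the cubes $L$, absorbing the bracket into $a$. By \eqref{eq:halo}, the bounds decay geometrically in $m$.
\end{proof}

\subsection{Reduction to paraproducts}
Let $\Pi_j^\mu$ be the orthogonal projection in $L^2(\mu)$ onto the functions that are polynomials of degree less than $\kappa$ on each cube of $\D_j$. For $J\in\D_j$ let $\triangle^\mu_J\equiv\one_J(\Pi^\mu_{j+1}-\Pi^\mu_j)$. On a cube $I\in\D_j$ the kernel of $\Pi_j^\mu$ is a polynomial of size $O(|I|_\mu^{-1})$, and it reproduces constants. Thus for $J\in\D_j$ and $i\in\{j,j+1\}$,
\begin{equation}\label{eq:osc}
|\Pi^\mu_if-E^\mu_Jf|\lesssim[f]^\mu_J\ \text{ on }3J,\qquad|\triangle_J^\mu f|\lesssim[f]^\mu_J.
\end{equation}
A function $\psi$ in the range of $\triangle_J^\omega$ is orthogonal to polynomials of degree less than $\kappa$. If also $|\psi|\leq1$, and $h$ vanishes on $3J$, Taylor's theorem gives
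\begin{equation}\label{eq:taylor}
|\langle T_\sigma h,\psi\rangle_\omega|\lesssim|J|_\omega\int\frac{\ell(J)^\kappa}{|y-c_J|^{n+\kappa}}|h(y)|\,d\sigma(y).
\end{equation}

Let $f,g$ be continuous with compact support. Then $\langle T_\sigma\Pi^\sigma_jf,\Pi_j^\omega g\rangle_\omega$ tends to $\langle T_\sigma f,g\rangle_\omega$ as $j\to\infty$. It tends to $0$ as $j\to-\infty$, since $\|\Pi_j^\sigma f\|_{L^p(\sigma)}$ and $\|\Pi_j^\omega g\|_{L^s(\omega)}$ tend to $0$, and the fixed truncation is bounded by the $A_p$ condition. After telescoping, it suffices to bound the finite sums
\begin{equation}\label{eq:halves}
\sum_j\sum_{J\in\D_j}\langle T_\sigma\Pi^\sigma_{j+1}f,\triangle^\omega_Jg\rangle_\omega\qquad\text{and}\qquad\sum_j\sum_{J\in\D_j}\langle T^*_\omega\Pi^\omega_jg,\triangle^\sigma_Jf\rangle_\sigma.
\end{equation}

In the first sum write $\Pi^\sigma_{j+1}f=E^\sigma_Jf+h_J$, where the first term is a constant function on all of $\R^n$. By \eqref{eq:osc}, the part $\one_{3J}h_J$ contributes $O(\Lambda_J[f]_J^\sigma[g]_J^\omega)$. For the rest, apply \eqref{eq:osc} along chains of neighboring cubes. On $2^mJ$ this gives
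\[
|h_J|\lesssim\sum_{I\in\D_j,\ I\subset2^{m+2}J}[f]_I^\sigma\lesssim C_0^ma_J,\qquad a_J\equiv\inf_JM_\sigma\Big(\sum_{I\in\D_j}[f]_I^\sigma\one_I\Big).
\]
Here $C_0$ depends only on $n$ and the doubling constants, and we take it so large that also $|2^mJ|_\sigma\leq C_0^m|J|_\sigma$, and likewise for $\omega$. Now fix $\kappa$ with $2^\kappa\geq2C_0^2$. By \eqref{eq:taylor}, the part $\one_{(3J)^c}h_J$ contributes $O(\mu_Ja_J[g]_J^\omega)$.

Lemmas \ref{lem:square} and \ref{lem:near}, \eqref{eq:bilinear} and the Fefferman-Stein inequality now bound all the terms involving $h_J$ by $C\|f\|_{L^p(\sigma)}\|g\|_{L^s(\omega)}$. Since \eqref{eq:bilinear} and Lemma \ref{lem:near} are bilinear, the same argument applies to the second sum in \eqref{eq:halves}.

\subsection{The paraproducts}
Let $b_J$ be the supremum of $|J|_\omega^{-1}|\langle T_\sigma1,\psi\rangle_\omega|$ over $\psi$ in the range of $\triangle_J^\omega$ with $|\psi|\leq1$. By \eqref{eq:osc} and Lemma \ref{lem:square}, it remains to prove
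\begin{equation}\label{eq:para}
\big\|\{b_JE^\sigma_J|f|\}\big\|_{\omega,p}\lesssim\|f\|_{L^p(\sigma)}
\end{equation}
for finite families of cubes $J$, together with its counterpart for $T^*$ and the exponent $s$.

For dyadic $J\subset F$, write $1=\one_{3F}+\one_{(3F)^c}$ and use \eqref{eq:taylor} to get
\[
b_J\lesssim[\one_{3F}T_\sigma\one_{3F}]^\omega_J+(\ell(J)/\ell(F))^\kappa E_F\sigma.
\]
By Lemma \ref{lem:square}, scalar testing and $A_p$, the function $S_F\equiv(\sum_{J\subset F}b_J^2\one_J)^{1/2}$ satisfies
\begin{equation}\label{eq:SF}
\int S_F^p\,d\omega\lesssim|F|_\sigma,\qquad\int S_F^2\,d\omega\lesssim(\sT_{3F}+E_F\sigma)^2|F|_\omega.
\end{equation}
Let $F$ run over the principal cubes of $f$. The left side of \eqref{eq:para} is at most $2\|(\sum_Ff_F^2S_F^2)^{1/2}\|_{L^p(\omega)}$. When the exponent is at most $2$, we replace the $\ell^2$ norm by the $\ell^p$ norm and conclude by \eqref{eq:principal} and the first bound in \eqref{eq:SF}. This settles the case $p=2$, and also the counterpart for $T^*$, using only scalar conditions.

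When $p>2$, a paraproduct needs a second condition, as Lai and Treil found \cite{LaTr}. Let $h\geq0$ have norm $1$ in $L^q(\omega)$, with principal cubes $G$ chosen from the same finite family. We must bound
\[
\sum_Jf_{F(J)}^2\,h_{G(J)}\,b_J^2\,|J|_\omega.
\]
If $G(J)\subset F(J)$ then $F(G(J))=F(J)$. By \eqref{eq:SF}, H\"older's inequality and \eqref{eq:principal}, these terms sum to at most
\[
\sum_Ff_F^2\int S_F^2\sup_{G:F(G)=F}h_G\one_G\,d\omega\lesssim\sum_Ff_F^2|F|_\sigma^{\frac2p}\Big(\sum_{G:F(G)=F}h_G^q|G|_\omega\Big)^{\frac1q}\lesssim\|f\|^2_{L^p(\sigma)}.
\]
Otherwise $h_{G(J)}\leq M_\omega h$ on $F(J)$. By \eqref{eq:SF}, \eqref{eq:Q} and \eqref{eq:principal}, these terms sum to at most a constant times
\[
\sum_Ff_F^2(\sT_{3F}+E_F\sigma)^2\int_FM_\omega h\,d\omega\lesssim\|\{f_F\}\|_{\sigma,p}^2\lesssim\|f\|^2_{L^p(\sigma)}.
\]
This proves Proposition \ref{prop:core}. \qed

\section{Proof of Theorem \ref{thm:hilbert}}\label{sec:hilbert}

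Let $H^\epsilon$ have kernel $[1-\zeta(|x-y|/\epsilon)]/(x-y)$, so that $H^{\epsilon,r}=H^\epsilon-H^r$. Put
\[
\mathcal C\mu(z)\equiv\int\frac{d\mu(y)}{y-z},\qquad z_J\equiv c_J+i|J|.
\]
In the next two lemmas $\mu$ is a nonzero finite positive measure with compact support.

\subsection{Two properties of the Cauchy transform}
The first lemma is a half-plane form of Poltoratski's theorem \cite{Po}. We include a short proof.

\begin{lemma}\label{lem:polt}
For real $g\in L^2(\mu)$ let
\[
\mathcal Ng(x)\equiv\sup_{J\ni x}\frac{|\mathcal C(g\mu)(z_J)|+\im\mathcal C(|g|\mu)(z_J)}{|\mathcal C\mu(z_J)|}.
\]
Then $\|\mathcal Ng\|_{L^{2,\infty}(\mu)}\leq C\|g\|_{L^2(\mu)}$ with an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $V=\mathcal C(g\mu)/\mathcal C\mu$ and $S=\mathcal C(g^2\mu)-V^2\mathcal C\mu$, which are holomorphic in the upper half-plane. Expanding the square shows that
\[
\im S(z)=\int|g(y)-V(z)|^2\frac{\im z}{|y-z|^2}\,d\mu(y)\geq0.
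\]
As $t\to\infty$, $V(it)$ tends to the $\mu$-mean of $g$, so $\lim t\im S(it)\leq\|g\|^2_{L^2(\mu)}$. By the Herglotz representation, $\im(S+\mathcal C(g^2\mu))=\im\mathcal C\nu$ for a positive measure $\nu$ of mass at most $2\|g\|_{L^2(\mu)}^2$. Now
\[
|V|^2\im\mathcal C\mu\leq2\im\mathcal C\nu,\qquad(\im\mathcal C(|g|\mu))^2\leq\im\mathcal C\nu\cdot\im\mathcal C\mu.
\]
For $x\in J$, the Poisson kernel at $z_J$ is comparable to a superposition of indicators of intervals centered at $x$. Hence $(\mathcal Ng(x))^2\leq C\sup_r|(x-r,x+r)|_\nu/|(x-r,x+r)|_\mu$, and this maximal function is of weak type $(1,1)$ with respect to $\mu$.
\end{proof}

\begin{lemma}\label{lem:mono}
If $\nu$ is doubling, $|J|_\mu=0$ and $|J|\geq8\epsilon$, then $|\mathcal C\mu(z_J)|\lesssim E^\nu_J|H^\epsilon\mu|$.
\end{lemma}
\begin{proof}
On the middle half of $J$, the function $-H^\epsilon\mu=\mathcal C\mu$ is real, with derivative comparable to $D\equiv\int(y-c_J)^{-2}d\mu$. So on an interval of length $|J|/8$, to one side of $c_J$, its modulus is $\gtrsim|\mathcal C\mu(c_J)|+|J|D\geq|\mathcal C\mu(z_J)|$. This interval carries a fixed fraction of $|J|_\nu$.
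\end{proof}

\subsection{Scalar testing implies quadratic testing}
Assume that both scalar testing constants are at most $1$. Write $\sT^\epsilon_I$ for the quantity $\sT_I$ formed with $H^\epsilon$. Lemma \ref{lem:mono} with $\mu=\one_{3I\setminus I}\sigma$ and $\nu=\omega$ gives
\[
E_I\sigma\lesssim\sT^\epsilon_I+\sT^\epsilon_{3I}\qquad\text{when }|I|\geq8\epsilon.
\]
In particular $A_p\lesssim1$. By Proposition \ref{prop:core}, it now suffices to prove, uniformly in $\epsilon$, that
\begin{equation}\label{eq:goalH}
\big\|\{(\sT^\epsilon_I+\sT_{3I}^\epsilon)a_I\}\big\|_{\omega,p}\lesssim\|a\|_{\sigma,p}.
\end{equation}
For $p=2$ this follows at once from testing, so let $p>2$. Put
\[
t(I)\equiv\frac1{|I|_\sigma}\int_I|H^\epsilon_\sigma\one_I|^2d\omega.
\]

\begin{proposition}\label{prop:maximal}
For every interval $Q$ we have $\int_Q\sup_{I\subset Q}t(I)^q\one_I\,d\sigma\lesssim|Q|_\omega$.
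\end{proposition}
\begin{proof}
Since $t(I)=0$ when $|I|\leq\epsilon$, assume $|Q|>\epsilon$. Let $\beta(J)\equiv(|J|_\omega/|J|_\sigma)^{1/s}$ and
\[
U(x)\equiv\one_Q(x)\big(|H_\omega^\epsilon\one_Q(x)|+\beta([x-\epsilon,x+\epsilon))\big).
\]
Testing and doubling give $\int U^sd\sigma\lesssim|Q|_\omega$. As $q(2-s)=s$, the maximal theorem reduces the proposition to
\begin{equation}\label{eq:tI}
t(I)\lesssim(E^\sigma_IU)^{2-s},\qquad I\subset Q,\quad|I|>\epsilon.
\end{equation}

Let $\mu=\one_Q\omega$. For every $J$ we have $E_J\omega\lesssim\beta(J)$ by $A_p$, and $E^\sigma_J|H^\epsilon_\omega\one_J|\leq\beta(J)$ by testing. Applying Lemma \ref{lem:mono} to $\one_{Q\setminus J}\omega$ and $\nu=\sigma$, we get
\begin{equation}\label{eq:cotlar}
|\mathcal C\mu(z_J)|\lesssim E_J^\sigma U+\beta(J),\qquad J\subset Q,\quad|J|\geq8\epsilon.
\end{equation}

Fix $I$. For $J\in\D(I)$, let $\Psi_J$ be the largest average $E^\sigma_{J'}U$ with $J\subset J'\in\D(I)$, and let $\Psi\equiv\Psi_I$. By doubling there is $C_1$ with $\beta(J)\leq C_1E^\sigma_JU$ whenever $J\subset Q$ and $\epsilon<|J|\leq16\epsilon$. Let $\mathcal J$ consist of the maximal $J\in\D(I)$ with $\beta(J)\leq C_1\Psi_J$. If $I\in\mathcal J$, then H\"older's inequality and testing give $t(I)\leq\beta(I)^{2-s}$, which proves \eqref{eq:tI}.

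Otherwise $\mathcal J$ is a partition of $I$ into intervals longer than $8\epsilon$, whose parents were not selected. So doubling and \eqref{eq:cotlar} give
\begin{equation}\label{eq:stopped}
\beta(J)\approx\Psi_J\geq\Psi,\qquad|\mathcal C\mu(z_J)|\lesssim\beta(J),\qquad J\in\mathcal J.
\end{equation}
Let $g$ be real and supported in $I$, with $\|g\|_{L^2(\omega)}=1$. The function $G\equiv\mathcal Ng+(M_\omega g^2)^{1/2}$ has norm $O(1)$ in $L^{2,\infty}(\mu)$. We claim that
\begin{equation}\label{eq:claimJ}
\Big|\int_JH^\epsilon_\omega g\,d\sigma\Big|\lesssim\beta(J)\,|J|_\sigma\inf_JG,\qquad J\in\mathcal J.
\end{equation}
On $J$, the function $H^\epsilon_\omega(g\one_{(3J)^c})$ differs from $-\mathcal C(g\mu)(z_J)$ by $O(\im\mathcal C(|g|\mu)(z_J))$. By \eqref{eq:stopped} it is therefore $O(\beta(J)\inf_J\mathcal Ng)$. Next, if $J'$ is a neighbor of $J$ of the same length, then $\one_J=\one_{J\cup J'}-\one_{J'}$. So local testing gives $\|\one_{3J}H^\epsilon_\sigma\one_J\|_{L^p(\omega)}\lesssim|J|_\sigma^{1/p}$, and
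\[
\Big|\int_JH^\epsilon_\omega(g\one_{3J})\,d\sigma\Big|=\Big|\int_{3J}g\,H^\epsilon_\sigma\one_J\,d\omega\Big|\lesssim(E^\omega_{3J}g^2)^{\frac12}|J|_\omega^{\frac1s}|J|_\sigma^{\frac1p}.
\]
Since $|J|_\omega^{1/s}|J|_\sigma^{1/p}=\beta(J)|J|_\sigma$, the claim follows.

Let $\Omega_k$ be the union of the $J\in\mathcal J$ with $2^k\leq\Psi_J<2^{k+1}$. The weak type inequality for the dyadic maximal function gives $|\Omega_k|_\sigma\leq2^{-k}\Psi|I|_\sigma$, and \eqref{eq:stopped} gives $|\Omega_k|_\omega\approx2^{ks}|\Omega_k|_\sigma$. As $\beta(J)|J|_\sigma=\beta(J)^{1-s}|J|_\omega$, summing \eqref{eq:claimJ} yields
\begin{align*}
\Big|\int_Ig\,H^\epsilon_\sigma\one_I\,d\omega\Big|&\lesssim\sum_k2^{k(1-s)}\int_{\Omega_k}G\,d\omega\lesssim\sum_k2^{k(1-s)}|\Omega_k|_\omega^{\frac12}\\
&\lesssim\sum_{2^{k+1}>\Psi}2^{\frac{k(1-s)}2}(\Psi|I|_\sigma)^{\frac12}\lesssim\big(\Psi^{2-s}|I|_\sigma\big)^{\frac12}.
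\end{align*}
Taking the supremum over $g$ proves \eqref{eq:tI}.
\end{proof}

We deduce \eqref{eq:goalH} by Sawyer's argument for the maximal function \cite{Saw}. Let $a$ be finitely supported, and let $h\geq0$ have norm $1$ in $L^q(\omega)$, with principal intervals $F$. Then
\[
\int\sum_Ia_I^2(\sT^\epsilon_I+\sT^\epsilon_{3I})^2\one_I\,h\,d\omega\lesssim\int\Big(\sum_Ia_I^2\one_I\Big)\sup_I\big[(t(I)+t(3I))E^\omega_Ih\,\one_I\big]\,d\sigma.
\]
By Proposition \ref{prop:maximal} for $Q=3F$, the $q$th power of the $L^q(\sigma)$ norm of the supremum is $\lesssim\sum_Fh_F^q|3F|_\omega\lesssim1$. H\"older's inequality now gives \eqref{eq:goalH}. The reverse inequality in Theorem \ref{thm:hilbert} is immediate. \qed

\section{A martingale model for the counterexample}\label{sec:model}

From now on $n\geq2$ and $p>2$. Let $\mathbb T\equiv(\R/2\pi\mathbb Z)^n$, with normalized measure. On $\mathbb T$ we have $\bR\cos(k\cdot\varphi)=\frac k{|k|}\sin(k\cdot\varphi)$. A \emph{state} is a vector $Z=(v,X)\in(0,\infty)\times\R^n$, which will represent an average of $(\omega,\bR\omega)$. Recall that $\Phi(Z)=v/|Z|^2$.

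\subsection{The gain in dimension at least two}
Let $a(\varphi)\equiv\cos(e_1\cdot\varphi)+\cos(e_2\cdot\varphi)+\cos((e_1+e_2)\cdot\varphi)$.

\begin{lemma}\label{lem:gain}
For every sufficiently small $\delta>0$ there is $\eta\in(0,\delta)$ such that
\[
\lambda(Z)\equiv\frac1{\Phi(Z)}\int_{\mathbb T}\Phi\big(Z+\delta v(a,\bR a)\big)\,d\varphi\in\Big[1+\frac{\delta^3}2,\ 1+\delta^3\Big]\qquad\text{whenever }|X|\leq\eta v.
\]
\end{lemma}
\begin{proof}
Up to terms of order four, $\Phi(1+x,Y)=1-x+x^2-|Y|^2-x^3+3x|Y|^2$. Direct computation gives
\[
\int a=0,\qquad\int a^2=\int|\bR a|^2,\qquad\int a^3=\frac32,\qquad\int a|\bR a|^2=\frac{\sqrt2}2.
\]
So $\lambda(1,0)=1+\frac32(\sqrt2-1)\delta^3+O(\delta^4)$, and $\frac12<\frac32(\sqrt2-1)<1$. Finally, $\lambda$ is continuous and homogeneous of degree zero.
\end{proof}

Fix such $\delta\leq\frac1{16}$ and $\eta$. Call a state \emph{central} if $|X|\leq\eta v$, and \emph{lateral} otherwise.

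\subsection{The construction}
Let $B$ be a large integer, let $L$ be large depending on $B,\delta,\eta$, and put $A\equiv L^{s/2-1}$. Let $\mathcal K\subset\mathbb Z^n\setminus\{0\}$ be a finite set and $e\equiv(1,\dots,1)$. Let $\varphi_1,\psi_1,\varphi_2,\psi_2,\dots$ be independent and uniform on $\mathbb T$ under $\Pb$, and let $\mathcal F_t$ be generated by the first $t$ pairs. We define several processes, all of which are frozen from a stopping time $\Theta$ onward.

Start from $Z_0=(1,0)$, and for $t<\Theta$ set
\[
Z_{t+1}\equiv Z_t+\begin{cases}\delta v_t\,(a,\bR a)(\varphi_{t+1})&\text{if }Z_t\text{ is central},\\ \eta v_t\,\big(\cos(k_t\cdot\varphi_{t+1}),\ \xi_t\sin(k_t\cdot\varphi_{t+1})\big)&\text{if }Z_t\text{ is lateral}.\end{cases}
\]
Here $\xi_t=X_t/|X_t|$, and $k_t$ is the first element of $\mathcal K$ whose direction is closest to $\xi_t$. The laws of our processes do not depend on $\mathcal K$. In a lateral step, $v+i|X|$ moves to a uniformly distributed point of a circle about it inside the open first quadrant. Hence \emph{lateral steps preserve the mean of every harmonic function of $v+i|X|$}. One such function is $\Phi=\operatorname{Re}(v+i|X|)^{-1}$.

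For $j\geq0$ let $t_j$ be the first time that $|Z_t|\geq2^j$, and let $m_t\equiv\max\{j:t_j\leq t\}$. A step changes $|Z|$ by a factor $1+O(\delta)$, so $|Z_{t_j}|<2^{j+1}$. Define
\[
M^j_t\equiv1\quad(t\leq t_j),\qquad M^j_t\equiv w^j_t\,\frac{|Z_{t_j}|^2}{|Z_t|^2}\quad(t\geq t_j).
\]
Here $w^j_{t_j}=1$, lateral steps leave $w^j$ unchanged, and central steps change it by the rule
\[
w^j_{t+1}\equiv w^j_t\,\frac{1+\epsilon^j_t\cos(e\cdot\psi_{t+1})}{\lambda(Z_t)},\qquad\epsilon_t^j\equiv\begin{cases}\delta&\text{if }w^j_t\leq\frac12,\\ \delta^3/2&\text{if }w_t^j>\frac12.\end{cases}
\]
By Lemma \ref{lem:gain}, $0<w^j_t\leq1$. This is the only reason for needing $n\ge2$: the gain leaves room for the oscillation in $\psi$. Finally, put
\[
\rho_t\equiv A\sum_{j\geq0}2^{-js}M^j_t,\qquad u_t\equiv\rho_tv_t,\qquad\Theta\equiv\inf\{t:\rho_t\geq AL2^{-sm_t}\}.
\]

By construction $v_t$, $M_t^jv_t$ and $u_t$ are positive martingales. Each step changes each of them by a factor $1+O(\delta)$. Since $w^j_t\leq1$ and $s<2$, summing geometric series gives the first of the bounds
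\begin{equation}\label{eq:rho}
\rho_t|Z_t|^2\lesssim A2^{(2-s)m_t},\qquad\rho_t\lesssim AL2^{-sm_t}.
\end{equation}
The second comes from the definition of $\Theta$. As $m_t$ is nondecreasing and $A^{2/s}L^{1/q}=1$, we obtain the basic estimate
\begin{equation}\label{eq:star}
\rho_t^{1/q}\,\rho_{t'}|Z_{t'}|^2\lesssim1\qquad\text{for all }t'\leq t.
\end{equation}
Note also that $\rho_{t_j}\lesssim A2^{-js}$, by \eqref{eq:rho}.

\subsection{Many central steps occur}
Let $\Pb^\omega$ and $\Pb^j$ be the probability measures with densities $v_t$ and $M_t^jv_t$ on $\mathcal F_t$. Under either of them, each step satisfies $|v_{t+1}/v_t-1|\geq\eta/2$ with conditional probability bounded below. By the conditional Borel-Cantelli lemma,
\begin{equation}\label{eq:nolimit}
\text{almost surely on }\{\Theta=\infty\},\ v_t\text{ has no limit in }(0,\infty).
\end{equation}

\begin{lemma}\label{lem:survive}
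There is $c=c(n,p)>0$ such that $\Pb^\omega(t_j<\infty)\geq\frac12$ for all $j\leq cL$.
\end{lemma}
\begin{proof}
Under $\Pb^\omega$, both $1/v_t$ and $\rho_t$ are positive martingales. By \eqref{eq:nolimit}, $v_t\to\infty$ on $\{\Theta=\infty\}$, so every $t_j$ is finite there. On $\{t_i\leq\Theta<t_{i+1}\}$ we have $\rho_\Theta\gtrsim L\rho_{t_i}$. By Doob's inequality this event has probability $O(1/L)$. Sum over $i<j$.
\end{proof}

Let $C^j_t$ be the event that $t_j\leq t<\Theta$ and $Z_t$ is central.

\begin{lemma}\label{lem:visits}
If $L$ is large enough, then $\E^j\sum_t\one_{C_t^j}w^j_t\geq B/16$ for all $j\leq cL$.
\end{lemma}
\begin{proof}
The measures $\Pb^j$ and $\Pb^\omega$ agree up to time $t_j$. By Lemma \ref{lem:survive}, it suffices to prove the lower bound $B/8$ conditionally on $\mathcal F_{t_j}$, on the event $t_j<\infty$. All probabilities below are conditioned in this way. We first show that, with $\Pb^j$-probability at least $\frac12$, at least $B$ central steps are made from time $t_j$ on.

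Since $M^j\leq\frac14$ at time $t_{j+2}$, we have $\Pb^j(t_{j+2}<\infty)\leq\frac14$. Next consider a run of consecutive lateral steps. Under $\Pb^j$ such a step has density $\Phi(Z_{t+1})/\Phi(Z_t)$. Dividing the harmonic functions $1$, $v$ and $v|X|/|Z|^4$ by $\Phi$, we see that
\[
|Z|^2/v,\qquad|Z|^2,\qquad|X|/|Z|^2
\]
are nonnegative martingales during the run. The third is at most $1/|Z|$, and at lateral states it is at least $\eta/(2|Z|)$. On an infinite run all three would converge, so $|Z|$ and then $v$ would have limits in $(0,\infty)$. By \eqref{eq:nolimit}, runs are therefore finite almost surely.

Let $D\equiv8B/\eta$. By Doob's inequality for the third martingale, the probability that a run contains a lateral state whose norm is less than $1/D$ times the initial norm is at most $1/(4B)$. So with probability at least $\frac12$ we have $t_{j+2}=\infty$, and no such drop occurs in the runs preceding the first $B$ central steps. On this event, until the $B$th central step is made, $m_t\leq j+1$ and $|Z_t|\geq2^j(4D)^{-B}$. Then \eqref{eq:rho} gives $\rho_t2^{sm_t}\lesssim A(4D)^{2B}$, which is smaller than $AL$ for large $L$. Thus $\Theta$ does not intervene, and $B$ central steps are made.

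Among the first $B$ central steps from time $t_j$ on, let $n_+$ count those with $w^j_t>\frac12$, and let $n_-$ count the others. We have just shown that $\E^j(n_++n_-)\geq B/2$. In a central step, $\psi_{t+1}$ has density $1+\epsilon_t^j\cos(e\cdot\psi)$ under $\Pb^j$. Since $(1+x)\log(1+x)\geq x+x^2/4$ for $|x|\leq1$, the expected increment of $\log w^j$ is at least $(\epsilon^j_t)^2/8-\delta^3$. But $\log w^j$ starts at $0$ and is never positive. Hence
\[
0\geq\frac{\delta^2}{16}\E^jn_--\delta^3\E^jn_+.
\]
So $\E^jn_-\leq\E^jn_+$. It follows that $\E^jn_+\geq B/4$, which gives the bound $B/8$.
\end{proof}

\subsection{The norm of the model operator}
By monotone convergence, fix an integer $K$, independent of $\mathcal K$, with
\begin{equation}\label{eq:horizon}
\E^j\sum_{t<K}\one_{C^j_t}w_t^j\geq\frac B{20}\qquad\text{for all }j\leq cL.
\end{equation}
For a function $G$ of $(\varphi_1,\psi_1,\dots,\varphi_K,\psi_K)\in\mathbb T^{2K}$, define $\mathcal RG=(\mathcal R_1G,\dots,\mathcal R_nG)$ as follows. Take the martingale difference of $G$ in each of the $2K$ variables, apply $\bR$ in that variable, and sum. Thus $\mathcal R$ is a Fourier multiplier, whose symbol is that of $\bR$ evaluated at the last nonzero block of the frequency.

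\begin{proposition}\label{prop:modelnorm}
For each $i$ there is a bounded $f\neq0$ with $\|\mathcal R_i(fu_K)\|_{L^2(v_K)}\gtrsim\delta^3B^{1/2}\|f\|_{L^p(u_K)}$.
\end{proposition}
\begin{proof}
Let $f_j\equiv2^{j(s-1)}\one_{\{t_j<K\}}$ for $0\leq j\leq cL$. The functions $f_j$, $u_K$ and $v_K$ are even in each $\psi_t$. In the sum defining $\mathcal R_i(f_ju_K)$, the term belonging to $\psi_t$ is therefore odd in $\psi_t$, and all other terms are even in $\psi_t$. So in $L^2(v_K)$ the $\psi$-terms are orthogonal to each other and to the remaining terms.

On $C^j_t$, with $t<K$, the martingale difference of $f_ju_K$ in $\psi_{t+1}$ equals $b\cos(e\cdot\psi_{t+1})$, where
\[
b=2^{j(s-1)}v_{t+1}\,A\sum_{l\leq m_t}2^{-ls}\epsilon_t^lM^l_t\,\frac{|Z_t|^2}{\lambda(Z_t)|Z_{t+1}|^2}\gtrsim\delta^3A2^{-j}M^j_t|Z_t|.
\]
Here we used that $v_t\approx|Z_t|$ at central states. Also $R_i\cos(e\cdot\psi)=n^{-1/2}\sin(e\cdot\psi)$ and $4^{-j}M^j_t|Z_t|^2\geq w^j_t$. By \eqref{eq:horizon},
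\[
\|\mathcal R_i(f_ju_K)\|_{L^2(v_K)}^2\gtrsim\delta^6A^2\sum_{t<K}\E\big[\one_{C^j_t}w_t^jM^j_tv_t\big]\gtrsim\delta^6A^2B.
\]
Averaging over signs, we find $f=\sum_j\pm f_j$ with $\|\mathcal R_i(fu_K)\|^2_{L^2(v_K)}\gtrsim\delta^6A^2BL$. On the other hand $|f|\lesssim\max_jf_j$ and $(s-1)p=s$, so
\[
\|f\|^p_{L^p(u_K)}\lesssim\sum_j2^{js}\,\E^\omega\big[\one_{\{t_j<K\}}\rho_{t_j}\big]\lesssim AL.
\]
Finally, $AL^{1/2}=(AL)^{1/p}$ by the choice of $A$.
\end{proof}

\section{Remodeling the martingales into weights}\label{sec:remodel}

For smooth positive periodic weights $\sigma,\omega$ on $\R^n$, put
\[
\rho(Q)\equiv\frac{|Q|_\sigma}{|Q|_\omega},\qquad Z(Q)\equiv|E_Q(\omega,\bR\omega)|,
\]
where $\bR\omega$ is the periodic Riesz transform and $E_Q$ is the Lebesgue average.

\begin{proposition}\label{prop:weights}
Let $\alpha>0$ and $\Gamma>1$. There are such weights with $\fN_{R_i,p}(\sigma,\omega)>\Gamma$ for all $i$, and
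\begin{gather}
2^{-\alpha}\leq\frac{E_{Q'}\mu}{E_Q\mu}\leq2^\alpha\qquad\text{for }\mu\in\{\sigma,\omega\},\ Q\subset Q',\ \ell(Q')\leq2\ell(Q),\label{eq:flat}\\
\rho(Q)^{1/q}\rho(Q')Z(Q')^2\leq C_{n,p}\qquad\text{for all cubes }Q\subset Q'.\label{eq:twoscale}
\end{gather}
\end{proposition}

The parameters are chosen in this order: $\delta$ (depending on $\alpha$), $\eta$, $B$ (depending on $\delta$ and $\Gamma$), $L$, $K$, $\mathcal K$, and then the cutoffs and the frequency $N$ introduced below.

\subsection{Smoothing by nested cutoffs}
At time $t$ the construction makes finitely many decisions: the type of step, the choice of $k_t$, the values of $m_t$ and $\epsilon^j_t$, and whether to stop. They are determined by the signs of finitely many functions, which are real analytic wherever the earlier decisions are locally constant. A real analytic function on a connected open set vanishes either identically or on a closed null set. By induction, there are open sets $O_t\subset\mathbb T^{2t}$ of full measure on which all decisions up to time $t$ are locally constant.

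Let $\chi_0=1$. For $0<t<K$ choose $\chi_t\in C_c^\infty(O_t)$ with values in $[0,1]$, such that $\chi_{t-1}=1$ on the support of $\chi_t$. We can arrange that $\chi_{K-1}=1$ off a set of arbitrarily small measure. Define smooth martingales by
\[
\tilde u_t\equiv u_0+\sum_{l<t}\chi_l(u_{l+1}-u_l),\qquad(\tilde v_t,\tilde X_t)\equiv Z_0+\sum_{l<t}\chi_l(Z_{l+1}-Z_l).
\]
At each point, the new process follows the old one for some time, makes at most one shortened step, and then stops. So it still satisfies \eqref{eq:star}, and $\tilde u_t,\tilde v_t$ still change by factors $1+O(\delta)$ in each step.

The function $\mathcal R\tilde v_t$ differs from $\tilde X_t$ only in that $k_l/|k_l|$ replaces $\xi_l$ in the lateral steps. Since $2^{-K}\leq v_l\leq2^K$, we have $|\mathcal R\tilde v_t-\tilde X_t|\leq\tilde v_t$ once the directions of $\mathcal K$ are dense enough. Thus, with $\tilde\rho_t=\tilde u_t/\tilde v_t$,
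\begin{equation}\label{eq:startilde}
\tilde\rho_t^{1/q}\,\tilde\rho_{t'}\,|(\tilde v_{t'},\mathcal R\tilde v_{t'})|^2\lesssim1\quad(t'\leq t\le K),\qquad|\mathcal R\tilde v_{t+1}-\mathcal R\tilde v_t|\lesssim\delta\tilde v_t.
\end{equation}
The pair $(\tilde u_K,\tilde v_K)$ is bounded independently of the cutoffs, and it equals $(u_K,v_K)$ off a set of small measure. As $\mathcal R$ is bounded on $L^2$, Proposition \ref{prop:modelnorm} remains true for this pair. By density we may take $f$ there to be smooth.

\subsection{Lacunary substitution}
For a function $G$ on $\mathbb T^{2K}$ and a large integer $N$, let
\[
G^N(x)\equiv G(Nx,N^2x,\dots,N^{2K}x),\qquad\sigma\equiv\tilde u_K^N,\qquad\omega\equiv\tilde v_K^N.
\]
Let $G$ have an absolutely convergent Fourier series, and put $G_t\equiv\E[G|\mathcal F_t]$. The following hold as $N\to\infty$.
\begin{enumerate}
\item[(a)] $\bR(G^N)-(\mathcal RG)^N\to0$ uniformly.
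\item[(b)] $E_Q(G^N-G_t^N)\to0$, uniformly over cubes with $\ell(Q)\geq N^{-2t-1/2}$.
\item[(c)] The oscillation of $G^N_t$ on $Q$ tends to $0$, uniformly over cubes with $\ell(Q)\leq2N^{-2t-1/2}$.
\item[(d)] For $Q_0=[0,2\pi)^n$, we have $\bR(\one_{Q_0}G^N)-G_0\bR\one_{Q_0}-\one_{Q_0}(\mathcal RG)^N\to0$ in $L^2(dx)$.
\end{enumerate}
By dominated convergence it is enough to check these for a single character. If its last nonzero block is $k_l$, then $G^N$ has frequency $N^l(k_l+O(1/N))$. This gives (a), (b) and (c) directly, and (d) by Plancherel's theorem.

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Given a cube $Q$, let $t=t(Q)$ be the largest $t\in\{1,\dots,K\}$ with $\ell(Q)<N^{-2t-1/2}$, and let $t=0$ if there is none. Let $x\in Q\subset Q'$ with $\ell(Q')\leq2\ell(Q)$. Apply (b) with $t+1$ (if $t<K$), then the bounds on a single step, and then (c) and (a). For large $N$ we get
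\begin{gather*}
E_{Q'}\sigma=(1+O(\delta))\tilde u_t^N(x),\qquad E_{Q'}\omega=(1+O(\delta))\tilde v^N_t(x),\\
E_{Q'}\bR\omega=(\mathcal R\tilde v_t)^N(x)+O(\tilde v_t^N(x)).
\end{gather*}
This proves \eqref{eq:flat} if $\delta$ is small. Since $t(Q')\leq t(Q)$ for any cubes $Q\subset Q'$, evaluating \eqref{eq:startilde} at a point of $Q$ proves \eqref{eq:twoscale}.

For the norm, let $f$ be the smooth function from Proposition \ref{prop:modelnorm}, normalized in $L^p(\tilde u_K)$. Put $G=f\tilde u_K$, so that $|G_0|\leq u_0^{1/s}\lesssim1$. By (b), the function $F=\one_{Q_0}f^N$ has $\|F\|_{L^p(\sigma)}^p\to|Q_0|$. Also $\omega$ is bounded uniformly in $N$ and tends weakly to $1$. By (d) and (b),
\[
\liminf_{N\to\infty}\|\one_{Q_0}R_i(F\sigma)\|_{L^2(\omega)}\geq\|\mathcal R_iG\|_{L^2(\tilde v_K)}-C\geq c\,\delta^3B^{1/2}-C.
\]
The truncations of $R_i$ converge strongly in $L^2(dx)$, and $|Q_0|_\omega\to|Q_0|$. By H\"older's inequality, $\fN_{R_i,p}(\sigma,\omega)>\Gamma$ for every $i$ once $B$, and then $N$, are large.
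\end{proof}

\section{Proof of Theorem \ref{thm:main}: the testing and Muckenhoupt conditions}\label{sec:testing}

Take the weights of Proposition \ref{prop:weights}, with an exponent so small that both doubling constants are at most $2^n+\tau$, and that \eqref{eq:flat} holds with $\alpha\equiv(s-1)/4$. We use only this value of $\alpha$ below, so no constant depends on $\tau$ or $\Gamma$. Iterating \eqref{eq:flat}, and taking $Q'=Q$ in \eqref{eq:twoscale}, we have
\begin{gather}
\Big(\frac{2\ell(Q')}{\ell(Q)}\Big)^{-\alpha}\leq\frac{E_{Q'}\mu}{E_Q\mu}\leq\Big(\frac{2\ell(Q')}{\ell(Q)}\Big)^\alpha\qquad\text{for }Q\subset Q',\ \mu\in\{\sigma,\omega\},\label{eq:growth}\\
Z(Q)\lesssim\rho(Q)^{-1/s}.\label{eq:onescale}
\end{gather}

\subsection{The Muckenhoupt conditions}
Since $E_Q\omega\leq Z(Q)$, \eqref{eq:onescale} gives $A_p\lesssim1$. As $\alpha<n(s-1)<n(p-1)$, summing over annuli with \eqref{eq:growth} gives $\mathcal A_p\lesssim1$. By the size of the kernel, this also controls the parts of both full testing integrals that lie outside $3Q$.

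Let $Q$ shrink to a point $x$ in \eqref{eq:twoscale}. We get $E_J\sigma\,E_J\omega\lesssim(\omega(x)/\sigma(x))^{1/q}$ for every cube $J\ni x$. So for $0\leq h\in L^q(\omega)$,
\begin{align*}
\int\sum_Ja_J^2(E_J\sigma)^2\one_J\,h\,d\omega&=\sum_Ja_J^2|J|_\sigma\,E_J\sigma\,E_J\omega\,E_J^\omega h\lesssim\int\Big(\sum_Ja_J^2\one_J\Big)\Big(\frac\omega\sigma\Big)^{\frac1q}M_\omega h\,d\sigma\\
&\lesssim\Big\|\sum_Ja_J^2\one_J\Big\|_{L^{p/2}(\sigma)}\|h\|_{L^q(\omega)}.
\end{align*}
Thus $A_p^{\ell^2,\loc}(\sigma,\omega)\lesssim1$, and the dual characteristic is comparable to it.

\subsection{Testing on \texorpdfstring{$\sigma$}{sigma}}
We use Lerner's local sparse domination \cite[proof of Theorem 3.1]{Le}. If $T$ is an $L^2(dx)$-bounded Calder\'on-Zygmund operator and $f$ is integrable and supported in a cube $P$, there is a family $\mathcal S\subset\D(P)$ with
\[
|Tf|\leq C_T\sum_{I\in\mathcal S}E_{3I}|f|\,\one_I\qquad\text{almost everywhere on }P.
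\]
The family is sparse, meaning that its cubes contain pairwise disjoint subsets of at least half their Lebesgue measure. The constant $C_T$ is uniform over the truncations of $R_i$. Taking $P=3Q$ and $f=\one_Q\sigma$, it suffices to show
\begin{equation}\label{eq:sparse}
\Big\|\sum_{I\in\mathcal S}E_I\sigma\,\one_I\Big\|_{L^p(\omega)}\lesssim|3Q|_\sigma^{1/p}.
\end{equation}

Let $W(I)\equiv\sup_{Q'\supset I}E_{Q'}\sigma\,E_{Q'}\omega$ and $b(I)\equiv\rho(I)W(I)^q$. Then $b(I)\lesssim1$ by \eqref{eq:twoscale}, and
\[
E_I\sigma\leq(\rho(I)W(I))^{\frac12}=\rho(I)^{\frac1p}\,b(I)^{\frac1{2q}}.
\]
Let $\mathcal S_m$ consist of the $I\in\mathcal S$ with $2^{-m-1}<b(I)\leq2^{-m}$, and let $I_0$ be a maximal cube of $\mathcal S_m$. Since $W$ increases as the cube shrinks, $\rho(I)\leq2\rho(I_0)$ for all $I\in\mathcal S_m$ inside $I_0$. Sort these cubes into classes by
\[
\rho(I)\approx2^{-j}\rho(I_0),\qquad E_I\sigma\approx2^{-l}\big(2^{-j}\rho(I_0)\big)^{\frac1p}2^{-\frac m{2q}},
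\]
where $j,l,m$ are bounded below. Within one class $E_I\omega$ is constant up to a bounded factor. So sparseness implies a Carleson packing condition with respect to $\omega$, and the John-Nirenberg inequality gives $\|\sum\one_I\|_{L^p(\omega)}\lesssim|I_0|_\omega^{1/p}$ for the sum over the class. Summing in $j$ and $l$,
\[
\Big\|\sum_{I\in\mathcal S_m,\ I\subset I_0}E_I\sigma\,\one_I\Big\|_{L^p(\omega)}\lesssim2^{-\frac m{2q}}|I_0|_\sigma^{\frac1p}.
\]
Now add the $p$th powers over the disjoint cubes $I_0$, and then sum in $m$. This proves \eqref{eq:sparse}.

\subsection{Testing on \texorpdfstring{$\omega$}{omega}}
Let $Q(x,r)$ be the cube with center $x$ and sidelength $r$. We claim that
\begin{equation}\label{eq:pointwise}
|\bR^{\epsilon,r}\omega(x)|^s\lesssim\rho(Q(x,\epsilon))^{-1}+\rho(Q(x,r))^{-1}.
\end{equation}
Let $\phi(x)=c\,\zeta(|x|_\infty)$ have integral $1$, and let $\phi_r=r^{-n}\phi(\cdot/r)$. As $\phi$ is Lipschitz with compact support, $\bR\phi$ differs from $1-\zeta(|x|)$ times the Riesz kernel by $O((1+|x|)^{-n-1})$. By \eqref{eq:growth}, it follows that
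\[
\bR^{\epsilon,r}\omega(x)=(\phi_\epsilon-\phi_r)*\bR\omega(x)+O\big(E_{Q(x,\epsilon)}\omega+E_{Q(x,r)}\omega\big).
\]
Moreover $\phi_r*\bR\omega(x)$ is an average of $E_{Q(x,r')}\bR\omega$ over $2r\leq r'\leq4r$. So \eqref{eq:onescale} and doubling prove \eqref{eq:pointwise}.

Fix a cube $Q$. To estimate $\bR^{\epsilon,r}(\one_Q\omega)$ on $3Q$, we may assume $\epsilon<r\leq2\sqrt n\,\ell(Q)$. Let $d(x)=\dist(x,\partial Q)$. For $x\in3Q$, \eqref{eq:growth} gives
\[
\big|\bR^{\epsilon,r}(\one_Q\omega)(x)-\one_Q(x)\bR^{\epsilon,r}\omega(x)\big|\lesssim\int_{d(x)\leq|x-y|\leq2r}\frac{\omega(y)\,dy}{|x-y|^n}\lesssim\Big(\frac{\ell(Q)}{d(x)}\Big)^\alpha E_Q\omega.
\]
Again by \eqref{eq:growth}, the set where $d(x)\leq2^{-k}\ell(Q)$ has $\sigma$-measure $\lesssim2^{-k(1-\alpha)}|Q|_\sigma$. Since $\alpha s<1-\alpha$, the $s$th power of the right side has $\sigma$-integral over $3Q$ at most $C(E_Q\omega)^s|Q|_\sigma\lesssim|Q|_\omega$.

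Finally, divide $Q$ into cubes of sidelength comparable to $r$. Doubling gives $\int_Q\rho(Q(x,r))^{-1}d\sigma(x)\lesssim|Q|_\omega$, and the same holds with $\epsilon$ in place of $r$. By \eqref{eq:pointwise},
\[
\int_{3Q}|\bR^{\epsilon,r}(\one_Q\omega)|^s\,d\sigma\lesssim|Q|_\omega.
\]
This proves Theorem \ref{thm:main} for $p>2$. For $p<2$, apply it with the exponent $p'$ and interchange the two weights. \qed

\end{document}
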